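# Half-dimensional finiteness and Poincaré submersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the connected homotopy fibre of a map of Poincaré spaces $X^d\to P^p$ to be a Poincaré space. It requires finite generation only up to degree $\lfloor d/2\rfloor$, and this bound is sharp. For regular coverings we then remove the duality hypothesis on the base. In particular, over any field, a normal subgroup of type $FP_{\lfloor d/2\rfloor}$ of a $PD_d$-group is a Poincaré duality group. The same holds over $\mathbb Z$ if $d\le 12$ or if the quotient has finite rational cohomological dimension. The case $d=3$ answers a question of Hillman.

## 1. Introduction

Spaces have the homotopy type of CW complexes. The ring $R$ is $\mathbb Z$ or a field, and is $\mathbb Z$ when not mentioned.

A connected space $Y$ is an *$R$-Poincaré space of dimension $d$* if there are a local system $\mathcal O_Y$ of free rank one $R$-modules and a class $[Y]\in H_d(Y;\mathcal O_Y)$ such that
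$$[Y]\cap-\colon H^j(Y;W)\to H_{d-j}(Y;\mathcal O_Y\otimes W)$$
is an isomorphism for all $j$ and all $R\pi_1Y$-modules $W$. As in [K2], no finiteness is assumed. The space $Y$ is of *type $FP_m(R)$* if $C_*(\widetilde Y;R)$ is chain homotopy equivalent to a bounded below complex of free $R\pi_1Y$-modules that is finitely generated in degrees $\le m$. This holds, for example, if $Y$ has a finite $m$-skeleton. A group $G$ is a $PD_d(R)$-group, or of type $FP_m(R)$, if $BG$ has the corresponding property.

**Throughout, $X$ has dimension $d$ and $k=\lfloor d/2\rfloor$.**

### Previous results

Let $f\colon X\to P$ be a map of Poincaré spaces with homotopy fibre $F$.

* If $F$ and $P$ are finitely dominated, then $F$ is Poincaré. This is part of the Gottlieb–Quinn theorem [G2, K1], extended to pairs in [KQS].
* Klein [K2] gave two criteria for $F$ to be Poincaré. His Theorem A treats the classifying map $X\to B\pi_1X$ when all homotopy groups of $X$ are finitely generated. His Theorem B treats $2$-connected maps for which $H_*(F)$ vanishes in large degrees. In both, $F$ is simply connected and the proof uses finite generation of *all* the groups $\pi_i(F)$. The correction to Theorem B adds a hypothesis for this purpose.
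* Hillman and Kochloukova [HK] (see also [H2, Corollary 4.1.1]) proved that a regular cover of $X$ of type $FP_k$ is Poincaré, provided that the deck group $Q$ is a Poincaré duality group. More generally, it suffices that $H^*(Q;\mathbb ZQ)$ be a single copy of $\mathbb Z$. This settles the case of aspherical $P$. For recent work with $Q=\mathbb Z$, see [BKK, FIK].
* For an arbitrary deck group, the results of Stark [S] and Hillman [H3] assume finiteness of the homology of the cover in all degrees. Normal subgroups of $PD_3$-groups are understood when they are of type $FP_2$ [H1, Bo]. Hillman asks whether a finitely generated normal subgroup of a $PD_3$-group must be finitely presentable [H4, Question 17].

### New results

The first theorem needs neither a simply connected fibre nor an aspherical base.

**Theorem A.** *Let $f\colon X\to P$ be a map of Poincaré spaces of dimensions $d$ and $p$, with connected homotopy fibre $F$. Let $\widehat F$ be the homotopy fibre of the map $\widetilde X\to\widetilde P$ of universal covers. Then $F$ is a Poincaré space if and only if*

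1. *$H_i(\widehat F;\mathbb Z)=0$ for all sufficiently large $i$, and*
2. *$F$ is of type $FP_k$.*

*In that case $F$ has dimension $d-p$.*

If $P$ is aspherical, condition 1 is automatic, and we recover the Hillman–Kochloukova theorem for such $P$. If $f$ is $2$-connected, we obtain the sharp form of Klein's Theorem B: *$F$ is a homotopy finite Poincaré space if and only if $H_i(F)$ is finitely generated for $i\le d/2$ and zero for large $i$.*

The second theorem keeps the hypothesis on $X$ from Klein's Theorem A, allows every regular cover, and assumes nothing about the base.

**Theorem B.** *Let $K$ be a field and $X$ a $K$-Poincaré space such that $H_*(\widetilde X;K)$ is finite-dimensional. Let $F\to X$ be a connected regular cover with arbitrary deck group $Q$. Then $F$ is $K$-Poincaré if and only if it is of type $FP_k(K)$. In that case $Q$ is of type $FP_\infty(K)$, and $H^*(Q;KQ)$ is one-dimensional, concentrated in degree $d-\dim F$.*

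*In particular, a normal subgroup of type $FP_k(K)$ of a $PD_d(K)$-group is a Poincaré duality group over $K$.*

The hypothesis on $\widetilde X$ holds whenever the homotopy groups of $X$ are finitely generated. The duality property of $Q$, which is a hypothesis in [K2] and [HK], is here a conclusion.

**Theorem C.** *Let $N$ be a normal subgroup of type $FP_k$ of a $PD_d$-group $G$. If $d\le12$, or if $\operatorname{cd}_{\mathbb Q}(G/N)<\infty$, then $N$ is a Poincaré duality group over $\mathbb Z$.*

For example, every finitely presented normal subgroup of the fundamental group of a closed aspherical $4$- or $5$-manifold is a Poincaré duality group. I do not know whether Theorem C remains true when $d\ge13$ and $\operatorname{cd}_{\mathbb Q}(G/N)=\infty$. Theorem B still gives duality over every field in that case.

**Corollary D.** *Let $N\ne1$ be a finitely generated normal subgroup of infinite index in a $PD_3$-group $G$. Then either $N\cong\mathbb Z$ and $G/N$ is virtually a closed surface group, or $N$ is a closed surface group and $G/N$ has two ends.*

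This is the analogue for $PD_3$-groups of the theorem of Hempel and Jaco [HJ]. It answers Hillman's question for subgroups of infinite index. (For finite index, the question is the separate one of whether $G$ itself is finitely presentable.)

Section 7 shows that $k$ cannot be lowered in any of the three theorems.

The combination of Shapiro's lemma, duality and Brown's finiteness criterion comes from [HK], and the norm map in §4 is modelled on [K1]. Theorem B rests on a further observation. The comparison map underlying that method is still *surjective* in degree $k$, where finiteness is already known, and this constrains the deck group.

## 2. Preliminaries

### Finiteness

A bounded below complex of modules over a ring is *$FP_m$* if it is quasi-isomorphic to a bounded below free complex that is finitely generated in degrees $\le m$. It is *perfect* if it is quasi-isomorphic to a bounded complex of finitely generated projectives. Equivalently, it is $FP_\infty$ and has finite projective dimension.

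A functor $T$ from modules to abelian groups is *continuous at zero* if $\varinjlim T(W_\alpha)=0$ for every direct system with $\varinjlim W_\alpha=0$. This property passes to subfunctors, quotients and extensions.

**Brown's criterion** [Br]. *A complex $C$ is $FP_m$ if and only if $H^j(C;-)$ is continuous at zero for every $j\le m$.*

Homology commutes with direct limits. So an $R$-Poincaré space $Y$ has perfect chain complex $C_*(\widetilde Y;R)$ and finitely generated fundamental group. This proves the "only if" parts of Theorems A and B. (In Theorem A, note that $\widehat F$ is a cover of $F$.)

The second part of the next lemma is essentially due to Stark [S].

**Lemma 2.1.** *Let $H$ be a group.*

1. *If $H$ is of type $FP_j(R)$, then every $RH$-module $U$ that is finitely generated over $R$ is $FP_j$.*
2. *Let $E$ be a perfect $RH$-complex in nonnegative degrees with $H_0(E)=R$, and with $H_i(E)$ finitely generated over $R$ for $i\le m$. Then $H$ is of type $FP_{m+1}(R)$.*

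*Proof.* (1) If $U$ is $R$-free, tensor a free resolution of $R$ with $U$. If $R=\mathbb Z$ and $U$ is an $\mathbb F_\ell$-vector space, do the same and use that $\mathbb F_\ell H$ is $FP_\infty$ over $\mathbb ZH$. The general case follows by extensions.

(2) Suppose inductively that $H$ is of type $FP_j(R)$, with $j\le m$. Consider the spectral sequence
$$E_2^{a,b}=\operatorname{Ext}^a_{RH}(H_bE,W)\Rightarrow H^{a+b}(E;W).$$
The functor $E_2^{j+1,0}=H^{j+1}(H;-)$ is an iterated extension of a subfunctor of $H^{j+1}(E;-)$ and subquotients of the $E_2^{j-b,b}$ with $1\le b\le j$. All of these are continuous at zero, so $H$ is of type $FP_{j+1}(R)$. ∎

**Lemma 2.2.** *If $C$ is $FP_b$ and $H_b(C;W)=0$ for every module $W$, then the truncation $\tau_{<b}C$, which retains the homology in degrees $<b$, is perfect.*

*Proof.* Take $C$ free and finitely generated in degrees $\le b$. The module $J=\operatorname{coker}(C_b\to C_{b-1})$ is finitely presented. It is flat, because $\operatorname{Tor}_1(J,W)$ is a quotient of $H_b(C;W)$. Hence $J$ is projective, and $\tau_{<b}C=(J\to C_{b-2}\to\cdots)$ is perfect. ∎

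### Derived local systems

Let $D(Y)$ be the $\infty$-category of functors from $Y$ to the derived $\infty$-category of $R$. Complexes are graded homologically, with $H^j=H_{-j}$. An object of $D(Y)$ is *bounded* if it has only finitely many nonzero homology local systems.

We use the following standard facts (see, for example, [ABG]). For a map $g$, the pullback $g^*$ has a left adjoint $g_!$ and a right adjoint $g_*$. Both satisfy base change, so their stalks are the chains and the cochains of the homotopy fibres. There is a projection formula $g_!(M\otimes g^*U)\simeq g_!M\otimes U$, and likewise for $g_*$ when $U$ is invertible.

We have $H^j(Y;M)=[R_Y,M[j]]$. Up to sign, cap product with $z\in H_n(Y;\mathcal O)$ sends $u\colon R_Y\to M[j]$ to $(1\otimes u)_*z$. By the five lemma, Poincaré duality extends from modules to all bounded objects.

### Standing notation

Let $f\colon X\to B$ be a map of connected spaces with connected homotopy fibre $F$. Put $G=\pi_1X$, $Q=\pi_1B$ and $N=\ker(G\to Q)$. There is a pullback square
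$$\begin{array}{ccc}X_N&\xrightarrow{\ q\ }&X\\ {\scriptstyle\tilde f}\downarrow&&\downarrow{\scriptstyle f}\\ \widetilde B&\xrightarrow{\ q\ }&B\end{array}$$
whose horizontal maps are regular $Q$-covers. The homotopy fibre $\widehat F$ of $\widetilde X\to\widetilde B$ is the cover of $F$ associated with the surjection $\pi_1F\to N$. The free $RN$-complex $\widehat C=C_*(\widehat F;R)$ computes the homology and cohomology of $F$ with coefficients in $RN$-modules.

## 3. An exchange lemma

We begin with a form of the Eilenberg swindle.

**Lemma 3.1.** *Let $Q$ be an infinite group with a finite symmetric generating set $\Sigma$. Let $(U_x)_{x\in Q}$ be abelian groups, with arbitrary homomorphisms $U_x\to U_{sx}$ for $s\in\Sigma$. Let $\sigma_s$ be the resulting endomorphisms of $U=\prod_xU_x$. Then $U=\sum_{s\in\Sigma}(1-\sigma_s)U$.*

*Proof.* Choose a rooted spanning tree of the Cayley graph. Call a vertex *deep* if it has infinitely many descendants, and *shallow* otherwise. Let $\phi(x)$ be a deep child of $x$ if $x$ is deep, and the parent of $x$ if $x$ is shallow. Then $\phi$ has no periodic points.

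Suppose $\phi^i(x)=y$. If $y$ is shallow, then $x$ lies in the finite subtree rooted at $y$. If $y$ is deep, then $x$ lies on the path from the root to $y$, or in the subtree rooted at a shallow child of a vertex of that path. So for each $y$ there are only finitely many such pairs $(x,i)$.

Write $\phi(x)=s(x)x$, and let $\pi_s$ be the projection of $U$ onto the coordinates with $s(x)=s$. Put $\Phi=\sum_s\sigma_s\pi_s$. The series $\sum_{i\ge0}\Phi^i$ is finite in each coordinate, so it inverts $1-\Phi=\sum_s(1-\sigma_s)\pi_s$. ∎

For $M\in D(X_N)$, define the *exchange map*
$$e_M\colon f_!q_*M\to q_*\tilde f_!M$$
as the adjoint of $q^*f_!q_*M\simeq\tilde f_!q^*q_*M\to\tilde f_!M$. Let $Z(M)\in D(B)$ be its fibre.

**Proposition 3.2.** *Suppose that $Q$ is finitely generated and $\widehat C$ is $FP_k$ over $RN$. Then, for every $RN$-module $W$,*
$$H_m(B;Z(W))=0\qquad\text{for } m\le k.$$
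*If $\widehat C$ is $FP_\infty$, then $Z(W)=0$.*

*Proof.* The coinduced $G$-module $q_*W$ is a product $\prod_{x\in Q}W_x$ of $N$-modules, whose factors $G$ permutes through left multiplication on $Q$. Replace $\widehat C$ by a free complex $C$ that is finitely generated in degrees $\le k$. The stalk of $e_W$ is the canonical map
$$C\otimes_{RN}\prod_xW_x\longrightarrow\prod_x(C\otimes_{RN}W_x).$$
It is an isomorphism if $Q$ is finite, so assume that $Q$ is infinite.

This map is an isomorphism in degrees $\le k$. It therefore induces an isomorphism on $H_i$ for $i<k$ and a surjection on $H_k$. So $Z(W)$ has no homology below degree $k$. Letting $k$ grow proves the last assertion.

It remains to show that the $Q$-coinvariants of the local system $H_k(Z(W))$ vanish. There is an exact sequence of $Q$-modules
$$\prod_xH_{k+1}(F;W_x)\to H_k(Z(W))\to\ker H_k(e_W)\to0.$$
The first term is coinduced from the trivial group, so its coinvariants vanish by Lemma 3.1. The last term is the image of $U=\prod_xU_x$, where $U_x\subset C_k\otimes W_x$ is the group of boundaries.

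Lift $s\in\Sigma$ to $g\in G$. The deck transformation $g$ of $\widetilde X$, followed by fibre transport in $\widetilde B$, gives a chain map $\theta_g\colon C\to C$ that is semilinear for conjugation by $g$. The action of $s$ on $H_k(F;q_*W)$ is induced by $\theta_g\otimes g$. In degree $k$ this is the product of maps $C_k\otimes W_x\to C_k\otimes W_{sx}$, and these carry $U_x$ into $U_{sx}$. By Lemma 3.1, the coinvariants of $\ker H_k(e_W)$ vanish too. ∎

## 4. Proof of Theorem A

In this section $R=\mathbb Z$. We first show that cohomology over a simply connected, homologically finite-dimensional space bounds the stalks. No finite generation is assumed.

**Lemma 4.1.** *Let $Y$ be simply connected, with $H_i(Y)=0$ for large $i$. Let $\mathcal E\in D(Y)$ be bounded. If $H^j(Y;\mathcal E)=0$ for all $j\ge m$, then the stalk satisfies $H^j(\mathcal E_y)=0$ for all $j\ge m$.*

*Proof.* Put $U^b=H^b(\mathcal E_y)$, and consider the spectral sequence
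$$E_2^{a,b}=H^a(Y;U^b)\Rightarrow H^{a+b}(Y;\mathcal E).$$
Let $t_0$ and $t_\ell$ be the top nonzero degrees of $H_*(Y;\mathbb Q)$ and $H_*(Y;\mathbb F_\ell)$. For a nonzero bounded object whose stalk cohomology groups are vector spaces over one prime field, the top corner of this spectral sequence is nonzero and survives.

Apply this observation to $\mathcal E\otimes^L\mathbb F_\ell$, whose cohomology over $Y$ vanishes in degrees $\ge m$. Its stalk cohomology must vanish in degrees $\ge m-t_\ell$. Therefore
$$\ell\colon U^b\to U^b\ \text{ is onto for } b\ge m-t_\ell,\ \text{ and bijective for } b>m-t_\ell. \tag{4.1}$$

Suppose that the top degree $j$ with $U^j\ne0$ satisfies $j\ge m$. By (4.1), $U^j$ is divisible, so $\operatorname{Hom}(\mathbb Q,U^j)\ne0$. Hence $\operatorname{RHom}(\mathbb Q,\mathcal E)$ has nonzero stalk cohomology in degree $j$. Its cohomology over $Y$ vanishes above degree $m$, since $\operatorname{RHom}(\mathbb Q,-)$ commutes with limits. The corner argument now gives $t_0=0$.

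So $H_a(Y)$ is torsion for $a>0$, and its $\ell$-primary part vanishes for $a\ge t_\ell$. For $r\ge2$, the group $E_2^{r,j+1-r}$ is built from
$$\operatorname{Hom}(H_r(Y),U^{j+1-r})\quad\text{and}\quad\operatorname{Ext}(H_{r-1}(Y),U^{j+1-r}).$$
The prime $\ell$ can contribute only if $r\le t_\ell$. But then $\ell$ is invertible on $U^{j+1-r}$ by (4.1), so its contribution is zero. Thus $E_2^{0,j}=U^j$ survives, contradicting $H^j(Y;\mathcal E)=0$. ∎

Now assume conditions 1 and 2 of Theorem A. Use the standing notation with $B=P$, and put $n=d-p$ and $\mathcal O=\mathcal O_X|_F$. By base change, $\widehat C$ is $FP_k$ over $\mathbb ZN$.

### Step 1. The complex $\widehat C$ has finite projective dimension

Suppose $H_i(\widehat F)=0$ for $i>h$. Let $E$ be the homotopy pullback $F\times_{BN}X_N$. The map $F\to X_N$ gives a section of $E\to F$. So $H^*(F;W)$ is a retract of $H^*(E;W)$ for every $\mathbb ZN$-module $W$.

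The projection $E\to X_N$ has fibre $\widehat F$, on which $W$ is constant. By Shapiro's lemma, $X_N$ has no cohomology above degree $d$ with any local coefficients. The Serre spectral sequence gives $H^j(F;W)=0$ for $j>d+h+1$.

In particular, $f_!$, $f_*$, $\tilde f_!$ and $\tilde f_*$ preserve bounded objects.

### Step 2. The norm map

Put $\omega=(\mathcal O_X\otimes f^*\mathcal O_P^{-1})[-n]$, and use the same letter for its pullback to $X_N$. For bounded $M\in D(X)$, duality on $P$ and the projection formula give
$$H^j(P;f_!(\omega\otimes M))\cong H_{d-j}(X;\mathcal O_X\otimes M). \tag{4.2}$$
Thus $[X]$ corresponds to a map $c\colon\mathbb Z_P\to f_!\omega$. Its stalk is a class $z\in H_n(F;\mathcal O)$. Define
$$\nu_M\colon f_*M\xrightarrow{c\otimes1}f_!\omega\otimes f_*M\simeq f_!(\omega\otimes f^*f_*M)\longrightarrow f_!(\omega\otimes M).$$
On stalks, this is cap product with $z$.

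The map induced by $\nu_M$, followed by (4.2), is a natural transformation $H^0(X;M)\to H_d(X;\mathcal O_X\otimes M)$ on bounded objects. For $M=\mathbb Z_X$ it sends $1$ to $[X]$. By Yoneda's lemma it is cap product with $[X]$. Hence
$$\nu_M\ \text{ induces an isomorphism on } H^*(P;-)\ \text{ for every bounded } M. \tag{4.3}$$

### Step 3. Duality for $\mathbb ZN$-modules

Let $W$ be a $\mathbb ZN$-module. Define $\tilde\nu_W\colon\tilde f_*W\to\tilde f_!(\omega\otimes W)$ in the same way, using $q^*c$. Let $\mathcal E\in D(\widetilde P)$ be its fibre, which is bounded.

Under the identifications $f_*q_*=q_*\tilde f_*$ and $\omega\otimes q_*W\simeq q_*(\omega\otimes W)$, we have
$$q_*\tilde\nu_W\simeq e_{\omega\otimes W}\circ\nu_{q_*W}.$$
Indeed, $q^*\nu_M=\tilde\nu_{q^*M}$ by base change, so the adjoint of this identity is the naturality of $\tilde\nu$ for the counit $q^*q_*W\to W$. By (4.3) and duality on $P$,
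$$H^j(\widetilde P;\mathcal E)\cong H^j(P;Z(\omega\otimes W))\cong H_{d-j}(P;Z(\mathcal O_X\otimes W)). \tag{4.4}$$

If $j\ge k+1$, then $d-j\le k$, so these groups vanish by Proposition 3.2. By Lemma 4.1, the stalk of $\mathcal E$ has no cohomology in degrees $\ge k+1$. Consequently
$$z\cap-\colon H^j(F;W)\to H_{n-j}(F;\mathcal O\otimes W) \tag{4.5}$$
is injective for $j\ge k+1$.

It follows that $H^j(F;-)$ is continuous at zero on $\mathbb ZN$-modules for $j\ge k+1$. For $j\le k$ this holds by hypothesis. By Brown's criterion and Step 1, $\widehat C$ is perfect.

Now $Z(\mathcal O_X\otimes W)=0$ by Proposition 3.2, so $\mathcal E=0$ by (4.4) and Lemma 4.1. Thus (4.5) is an isomorphism for all $j$ and all $\mathbb ZN$-modules $W$.

### Step 4. Passing from $N$ to $\pi_1F$

Put $\Gamma=\pi_1F$ and $A=\ker(\Gamma\to N)$, which is the image of $\pi_2P$. If $A=1$, we are done. Otherwise $H_2(\widetilde P)\ne0$, so $p\ge2$ and
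$$n\le d-2<2k. \tag{4.6}$$
The difficulty is that $A$ need not be known to be finitely generated.

Let $a\in A$. The action of $\Omega P$ on $F$ gives a homotopy from $\mathrm{id}_F$ to itself with trace $a$. As in [G1], lifting this homotopy shows that $a$ is central, and that
$$a-1\ \text{ is null-homotopic on } C_*(\widetilde F)\ \text{ over } \mathbb Z\Gamma. \tag{4.7}$$

For a finitely generated subgroup $A'\le A$, put $\Lambda'=\mathbb Z[\Gamma/A']$ and $C'=\Lambda'\otimes_{\mathbb Z\Gamma}C_*(\widetilde F)$. The direct limits over $A'$ are $\mathbb ZN$ and $\widehat C$. Write $(-)^\vee$ for the dual of a complex, formed with the involution $g\mapsto w(g)g^{-1}$. Here $w$ is the character of $\mathcal O$, which is trivial on $A$.

**Claim.** *For sufficiently large $A'$, the complex $C'$ is perfect over $\Lambda'$.*

By Step 3, $\widehat C$ is equivalent to a bounded complex $\bar L$ of finitely generated projectives with $\bar L\simeq\bar L^\vee[n]$. These data involve finitely many elements and equations. So for large $A'$ there are a bounded complex $L$ of finitely generated projective $\Lambda'$-modules with $L\simeq L^\vee[n]$, and a chain map $L\to C'$ that becomes an equivalence over $\mathbb ZN$.

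Let $M$ be the cone of $L\to C'$. It is $FP_k$. If its lowest nonzero homology module lies in degree $\le k$, that module is finitely generated. It vanishes after base change to $\mathbb ZN$, and hence already after base change along some enlargement of $A'$. After finitely many enlargements, we may assume that $H_i(M)=0$ for $i\le k$.

Let $a\in A$. By (4.7), the endomorphism $a-1$ of $L$ factors up to homotopy through $M[-1]$. This complex has a free model in degrees $\ge k$. Since $L$ is finitely generated, $a-1$ factors through a finite free complex $J_a$ in degrees $\ge k$.

Dualize this factorization for $b^{-1}\in A$, and use $L\simeq L^\vee[n]$. We find that $b-1$ factors through $J_{b^{-1}}^\vee[n]$, which lies in degrees $\le n-k$. By (4.6), $n-k<k$, so every chain map $J_{b^{-1}}^\vee[n]\to J_a$ is zero. Hence $(a-1)(b-1)$ is null-homotopic on $L$.

Let $I=\ker(\Lambda'\to\mathbb ZN)$, the ideal generated by the central elements $a-1$. We have shown that $I^2H_*(L)=0$. Also $IH_*(C')=0$ by (4.7), so $I^3H_*(M)=0$. If $H$ were a lowest nonzero homology module of $M$, then $H=IH$, because $\mathbb ZN\otimes_{\Lambda'}M$ is acyclic. This gives $H=I^3H=0$. So $M$ is acyclic, and the claim follows.

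Cap product with $z$ is now a map of perfect complexes $C'^\vee[n]\to C'$ that becomes an equivalence over $\mathbb ZN$. A contraction of a finite model of its cone is defined at a finite stage. After enlarging $A'$ once more, this map is therefore an equivalence. So (4.5) is an isomorphism for every $\Gamma$-module on which $A'$ acts trivially.

Finally, we remove the generators of $A'$ one at a time. Suppose that (4.5) is an isomorphism whenever $\langle A'',a\rangle$ acts trivially, and let $W$ be a module on which $A''$ acts trivially. Duality holds for the kernel and cokernel of $a-1\colon W\to W$. So $a-1$ acts invertibly on the homology of the cone of $z\cap-$ with coefficients in $W$. By (4.7), it also acts nilpotently. Hence that cone is acyclic.

By induction, (4.5) is an isomorphism for all $\mathbb Z\Gamma$-modules. This proves Theorem A. ∎

## 5. Arbitrary deck groups

In this section and the next, $X$ is $R$-Poincaré, $\mathcal O=\mathcal O_X$, and $f\colon X\to B=BQ$ classifies a connected regular cover. Then $\widetilde B$ is contractible, $F=X_N$ and $\widehat F=\widetilde X$. The complex $\widehat C=C_*(\widetilde X;R)$ has finite projective dimension over $RN$. Put $V^a=H^a(Q;RQ)$.

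We first record a homological form of the Gottlieb–Quinn argument (compare [K1, HK, H3]).

**Proposition 5.1.** *Suppose that $\widehat C$ is $FP_\infty$ over $RN$. Then $Q$ is of type $FP_\infty(R)$, and $V^*$ is a single copy of $R$, in some degree $p$. Moreover, $F$ is $R$-Poincaré of dimension $d-p$.*

*Proof.* The complex $C_*(F;R)$ is perfect over $RQ$ and has finitely generated homology over $R$. So $Q$ is of type $FP_\infty(R)$ by Lemma 2.1. Put $\mathcal V=C^*(Q;RQ)$. Then $C^*(BQ;q_!U)\simeq\mathcal V\otimes^LU$ for every bounded $R$-complex $U$.

Let $M\in D(F)$ be bounded. The natural map $q_!\tilde f_*M\to f_*q_!M$ has stalk
$$\bigoplus_{x\in Q}C^*(F;M_x)\to C^*\Big(F;\bigoplus_{x\in Q}M_x\Big),$$
where the $M_x$ are the translates of $M$. This is an equivalence because $\widehat C$ is perfect. Duality on $X$ now gives natural equivalences
$$\mathcal V\otimes^LC^*(F;M)\simeq C^*(X;q_!M)\simeq C_*(F;\mathcal O\otimes M)[-d]. \tag{5.1}$$

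Since $R$ is a retract of $C^*(F;R)$, the complex $\mathcal V$ is perfect over $R$. Let $K$ be a field that is an $R$-algebra. Let $v$, $\beta$ and $\beta'$ be the total dimensions of $H_*(\mathcal V\otimes^LK)$, $H_*(F;K)$ and $H_*(F;\mathcal O\otimes K)$. Taking $M=K$ and $M=\mathcal O^{-1}\otimes K$ in (5.1) gives $v\beta=\beta'$ and $v\beta'=\beta$. As $\beta>0$, we get $v=1$ for every $K$. Hence $\mathcal V\simeq R[-p]$ for some $p$.

Now (5.1) is a natural isomorphism $H^0(F;M)\cong H_{d-p}(F;\mathcal O\otimes M)$ on bounded objects. By Yoneda's lemma, it is cap product with the image of $1\in H^0(F;R)$. ∎

**From now on, assume only that $F$ is of type $FP_k(R)$.** By Lemma 2.1 applied to $C_*(F;R)$, the group $Q$ is of type $FP_{k+1}(R)$.

For an $R$-module $U$ and an $RN$-module $W$, define
$$\Psi_a(U)=H_a(BQ;q_*U),\qquad T_m(W)=H_m\big(BQ;\,q_*C_*(F;\mathcal O\otimes W)\big).$$
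There is a natural spectral sequence
$$\Psi_a\big(H_b(F;\mathcal O\otimes W)\big)\Rightarrow T_{a+b}(W). \tag{5.2}$$

Let $L_*\to R$ be a free $RQ$-resolution that is finitely generated in degrees $\le k+1$, and put $L^a=\operatorname{Hom}_{RQ}(L_a,RQ)$. In those degrees $L_a\otimes_{RQ}q_*U=\operatorname{Hom}_R(L^a,U)$. Hence
$$\Psi_a(U)=H_a\big(\operatorname{Hom}_R(L^*,U)\big)\qquad(a\le k). \tag{5.3}$$

Shapiro's lemma, duality on $X$ and the exchange map give a natural homomorphism
$$H^j(F;W)=H^j(X;q_*W)\cong H_{d-j}\big(X;q_*(\mathcal O\otimes W)\big)\longrightarrow T_{d-j}(W).$$
By Proposition 3.2, the last arrow is bijective for $d-j\le k$ and surjective for $d-j=k+1$. Since $d\le2k+1$, we obtain the key comparison:
$$H^j(F;W)\to T_{d-j}(W)\ \text{ is bijective for } j\ge k+1\ \text{ and surjective for } j=k. \tag{5.4}$$

### Proof of Theorem B

Let $R=K$ be a field. By Proposition 5.1, it suffices to show that $\widehat C$ is $FP_\infty$.

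Homology identifies the derived category of $K$ with the category of graded vector spaces. So, naturally in $W$,
$$T_m(W)=\bigoplus_{a+b=m}\Psi_a\big(H_b(F;\mathcal O\otimes W)\big).$$
By (5.3), $\Psi_a=\operatorname{Hom}_K(V^a,-)$ for $a\le k$.

*Case 1: $V^a$ is finite-dimensional for every $a\le d-k-1$.* By (5.4), for $j\ge k+1$ the functor $H^j(F;-)$ is a finite sum of homology functors. It is therefore continuous at zero, and Brown's criterion applies.

*Case 2: $V^a$ is infinite-dimensional for some $a\le d-k-1$.* Then $a\ge1$. Put $b=d-k-a$, so that $1\le b\le k$. By the surjectivity in (5.4), the functor
$$W\mapsto\operatorname{Hom}_K\big(V^a,H_b(F;\mathcal O\otimes W)\big)$$
is a quotient of $H^k(F;-)$. Hence it is continuous at zero.

We claim that $H_b(F;-)$ vanishes identically. Suppose that $0\ne y\in H_b(F;\mathcal O\otimes W)$. The modules $W_i=\bigoplus_{t\ge i}W$, with the projections $W_i\to W_{i+1}$, have direct limit zero. Choose linearly independent $v_1,v_2,\dots\in V^a$. Choose a linear map $V^a\to H_b(F;\mathcal O\otimes W_1)$ sending $v_t$ to the copy of $y$ in the $t$-th summand. This map remains nonzero at every stage of the system, a contradiction.

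By Lemma 2.2, $\tau_{<b}\widehat C$ is perfect over $KN$. Its homology is finite-dimensional, and its $H_0$ is $K$. By Lemma 2.1(2), $N$ is of type $FP_\infty(K)$. By Lemma 2.1(1), each of the finitely many nonzero modules $H_i(\widetilde X;K)$ is then $FP_\infty$ over $KN$. Hence so is $\widehat C$. ∎

## 6. Integral coefficients

Let $G$ and $N$ be as in Theorem C. Take $R=\mathbb Z$ and $X=BG$, so that $F=BN$. By Proposition 5.1, it suffices to show that $N$ is of type $FP_\infty$. We may assume that $Q$ is infinite and $N\ne1$. Then $N$ is infinite, since $G$ is torsion-free.

By Theorem B, $N$ is a Poincaré duality group over $\mathbb Q$ and over each $\mathbb F_\ell$, say of dimensions $n_0$ and $n_\ell$. The groups $H^*(Q;\mathbb QQ)$ and $H^*(Q;\mathbb F_\ell Q)$ are one-dimensional, concentrated in degrees $p_0=d-n_0$ and $p_\ell=d-n_\ell$. All these numbers are positive, so $k\ge1$. We must control their dependence on the characteristic.

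**Lemma 6.1.** *Let $H$ be a group of types $FP_c(\mathbb Z)$ and $FP_\infty(\mathbb Q)$, with $\operatorname{cd}_{\mathbb Q}H\le c$. For every prime $\ell$ there is an $i\le c$ with $H^i(H;\mathbb F_\ell H)\ne0$.*

*Proof.* Suppose not. Let $\widehat\Lambda=\varprojlim_t(\mathbb Z/\ell^t)H$. By induction on $t$ and the Milnor sequence, $H^i(H;\widehat\Lambda)=0$ for $i\le c$.

The ring $\widehat\Lambda$ embeds in the $\mathbb Q_\ell$-algebra $S=\widehat\Lambda[1/\ell]$. Use a free $\mathbb ZH$-resolution that is finitely generated in degrees $\le c$. Every $S$-valued cocycle of degree $\le c$ takes values in $\widehat\Lambda$ after multiplication by a power of $\ell$. So $H^i(H;S)=0$ for $i\le c$. The same holds for $i>c$, since $\operatorname{cd}_{\mathbb Q}H\le c$.

Let $E\to\mathbb Q$ be a finite resolution by finitely generated projective $\mathbb QH$-modules. The $S$-dual of $S\otimes_{\mathbb QH}E$ is acyclic, hence contractible. So $S\otimes_{\mathbb QH}E$ is contractible. But its base change along the augmentation $S\to\mathbb Q_\ell$ has $H_0=\mathbb Q_\ell$, a contradiction. ∎

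**Lemma 6.2.** *Let $r\ge1$ and $s=d-k-1-r$. Suppose that $\Psi_a=0$ for $a<r$, and that $H^b(N;\mathbb ZN)=0$ for $b\le s$. Then $N$ is of type $FP_\infty$.*

*Proof.* Note that $s\le k-1$. Let $E_*\to\mathbb Z$ be a resolution by free right $\mathbb ZN$-modules, finitely generated in degrees $\le k$. Let $E^*$ be its dual, and put $D_b=\operatorname{coker}(E^{b-1}\to E^b)$.

For $0\le b\le s$, the module $D_b$ is finitely presented, and $D_b\to E^{b+1}$ is injective by hypothesis. The $b$-cycles of $E_*\otimes W$ are the homomorphisms $D_b\to W$. The boundaries are those that extend to $E^{b+1}$.

We use the small object argument. Let $\epsilon W$ be the pushout of
$$W\longleftarrow\bigoplus_{b,u}D_b\longrightarrow\bigoplus_{b,u}E^{b+1},$$
where $0\le b\le s$ and $u$ runs over the nonzero homomorphisms $D_b\to W$. This is a functor of $W$: a map $\varphi$ sends the summand indexed by $u$ to the one indexed by $\varphi u$, or to zero if $\varphi u=0$. The functor $\epsilon$ preserves direct limits and the zero module, and $W\to\epsilon W$ is injective.

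The union $\epsilon^\infty W$ of the iterates satisfies $H_b(N;\epsilon^\infty W)=0$ for $b\le s$. Put
$$W^+=\mathcal O^{-1}\otimes\epsilon^\infty(\mathcal O\otimes W)\ \supset\ W.$$
If $a+b\le d-k-1=r+s$, then $a<r$ or $b\le s$. So (5.2) and (5.4) give $H^j(N;W^+)=0$ for $j\ge k+1$.

For these $j$, the connecting map $H^{j-1}(N;W^+/W)\to H^j(N;W)$ is therefore a natural surjection. The functor $W\mapsto W^+/W$ preserves direct systems with limit zero. By induction, starting from $j=k$, every $H^j(N;-)$ is continuous at zero. ∎

We also use two known facts about a group $H$ of type $FP_2(K)$, where $K$ is a field.

* If $\dim H^1(H;KH)=1$, then $H$ has two ends and is virtually cyclic.
* If $\dim H^2(H;KH)=1$, then $H$ is virtually the fundamental group of a closed aspherical surface (Bowditch [Bo]). We need this only when $K=\mathbb Q$ or $H$ is torsion-free.

### Proof of Theorem C

*Case 1: $n_0\le k-1$.* Lemma 6.1 for $N$ gives $n_\ell\le n_0$ for all $\ell$. So $H_i(N;W)=0$ for $i\ge k$ whenever $W$ is a vector space over a prime field. By extensions and direct limits, the same holds when $W$ is a torsion group. It then holds for every $W$, because $W\to W\otimes\mathbb Q$ has torsion kernel and cokernel. By Lemma 2.2, $\tau_{<k}\widehat C\simeq\mathbb Z$ is perfect over $\mathbb ZN$.

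In the remaining cases $n_0\ge k$, and we use the following observation:
$$\text{if } b\le k-1\ \text{ and } b\le n_\ell\ \text{ for all }\ell,\ \text{ then } H^b(N;\mathbb ZN)=0. \tag{6.1}$$
Indeed, this group is torsion, since its rationalization is $H^b(N;\mathbb QN)=0$. Its subgroup of elements killed by $\ell$ is a quotient of $H^{b-1}(N;\mathbb F_\ell N)=0$. Note also that $\Psi_0=0$, by Lemma 3.1.

*Case 2: $n_0\ge k$ and $\operatorname{cd}_{\mathbb Q}Q<\infty$.* Since $Q$ is of type $FP_\infty(\mathbb Q)$, we have $\operatorname{cd}_{\mathbb Q}Q=p_0\le k+1$. Recall that $Q$ is of type $FP_{k+1}(\mathbb Z)$. Lemma 6.1 for $Q$ gives $p_\ell\le p_0$, so $n_\ell\ge n_0\ge k$ for all $\ell$. By (6.1), Lemma 6.2 applies with $r=1$.

*Case 3: $n_0\ge k$, $\operatorname{cd}_{\mathbb Q}Q=\infty$ and $d\le12$.* If some $n_\ell\le2$, then $N$ is virtually cyclic or virtually a surface group, and hence of type $FP_\infty$. So assume that $n_\ell\ge3$ for all $\ell$.

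If $d\le10$, take $r=1$. Then $s\le3$, and Lemma 6.2 applies by (6.1).

Let $d$ be $11$ or $12$. The two facts above give $p_0\ge3$, since otherwise $\operatorname{cd}_{\mathbb Q}Q$ would be finite. Thus $Q$ has one end, and $p_\ell\ge2$ for all $\ell$. The argument for (6.1), applied to $Q$, gives $V^0=V^1=V^2=0$. Hence
$$0\to L^0\to L^1\to L^2\to L^3$$
is an exact sequence of free abelian groups. Its images are free, so (5.3) gives $\Psi_0=\Psi_1=0$. Take $r=2$. Then $s=3$, and Lemma 6.2 applies by (6.1). ∎

### Proof of Corollary D

Here $k=1$, and type $FP_1$ means finitely generated. By Theorem C, $N$ is a $PD_n$-group. By Theorem B, $H^*(Q;\mathbb QQ)$ is one-dimensional, in degree $3-n$. Both $N$ and $Q$ are infinite, so $n$ is $1$ or $2$.

If $n=1$, then $N\cong\mathbb Z$, and $Q$ is virtually a surface group by [Bo]. If $n=2$, then $Q$ has two ends, and $N$ is a closed surface group, as is every $PD_2$-group [EM, EL]. ∎

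## 7. Sharpness

**The bound $k$ is optimal for every $d\ge2$.** Let $\Pi$ be the fundamental group of a closed surface of genus two. Let $N$ be the kernel of an epimorphism $\Pi^k\to\mathbb Z$ that is nonzero on each factor. By Meinert's product inequality for $\Sigma$-invariants (see [BG]), $N$ is of type $FP_{k-1}$.

For no field $K$ is $H_*(N;K)$ finite-dimensional, since the Wang sequence would then give $\chi(\Pi^k)=0$. So $N$ is not a Poincaré duality group over $\mathbb Z$ or over any field. It is normal in the $PD_{2k}$-group $\Pi^k$ and in the $PD_{2k+1}$-group $\Pi^k\times\mathbb Z$, with quotients $\mathbb Z$ and $\mathbb Z^2$. Thus Theorems A, B and C all fail with $k-1$ in place of $k$.

For $d\ge4$, the bound is optimal even for $2$-connected maps. The fibre of the collapse map $T^d\#(S^k\times S^{d-k})\to T^d$ is $(k-1)$-connected and finite-dimensional, but its $H_k$ is infinitely generated.

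**Condition 1 of Theorem A must be imposed on $\widehat F$ rather than on $F$.** Consider a degree one map from the Poincaré homology sphere to $S^3$. Its homotopy fibre is acyclic and of type $FP_\infty$, with fundamental group of order $120$. It is not Poincaré, because an acyclic Poincaré space has dimension $0$ and is therefore simply connected.

**The hypothesis on $\widetilde X$ in Theorem B cannot be dropped.** For $d\ge3$, the universal cover of $(S^1\times S^{d-1})\#(S^1\times S^{d-1})$ is $(d-2)$-connected, hence of type $FP_k$. Its homology in degree $d-1$ is infinite-dimensional over every field.
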